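\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathrm E}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W_n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}

\title{\bf The exact posterior distribution of high-dimensional\\ multi-view factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian factor models are widely used to infer covariance within and between high-dimensional views of the same samples. Their posteriors are costly to sample, and existing coverage guarantees concern spectral surrogates. This article treats the posterior itself. With $n$ samples and $p$ variables, we show that it lies within total variation distance $O_P(n^{-1/2}+p^{-1/2})$ of an explicit mixture of products of normal-inverse gamma laws, jointly in all loadings and residual variances. The only relations required between $n$ and $p$ are $\log p=o(n)$ and $\log n=o(p)$. When the prior covariance of the loadings has a continuous positive hyperprior, such as an inverse Wishart, the mixture reduces to a closed form, and independent draws require only a few singular value decompositions and one Wishart matrix per draw. For such priors, if $(\log p)^3=o(n)$, we prove a joint Bernstein--von Mises theorem: credible intervals and simultaneous bands have asymptotically exact frequentist coverage, with no variance inflation. For priors that fix the scale of the loadings, this conclusion holds when $p=o(\sqrt n)$ and generically fails when $p/\sqrt n\to\infty$.
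\end{abstract}

\section{Introduction}

Many studies measure several groups of variables, or views, on the same samples, and seek the covariance within and between these groups. Multi-omics studies are a leading example, with hundreds of samples and many thousands of variables. Write $Y=[Y_1\cdots Y_M]\in\R^{n\times p}$ for the data, where view $m$ has $p_m$ variables. The usual factor model is
\begin{equation}\label{eq:model}
Y=F\Lambda^\top+E .
\end{equation}
Here $F\in\R^{n\times k}$ has independent standard Gaussian entries, and the rows of $E$ are independent $N_p(0,\Sigma)$ vectors with $\Sigma=\mathrm{diag}(\sigma_1^2,\dots,\sigma_p^2)$. A factor that is absent from a view corresponds to a zero column in that view's block of $\Lambda$. The covariance of an observation is $L+\Sigma$, where $L=\Lambda\Lambda^\top$, and the off-diagonal blocks of $L$ are the inter-view covariances.

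Bayesian versions of \eqref{eq:model} are fitted by Gibbs sampling, which mixes slowly for large $p$, or by mean-field variational inference \citep{gfa,mofa}. \citet{fable} and, for multi-view data, \citet{fama} propose a faster alternative. They replace $F$ by a spectral estimate, run $p$ conjugate regressions, and inflate the resulting variances by a scalar. This gives entrywise intervals whose coverage is conservative, or approximately correct on average over entries, provided at least that $\sqrt n/p\to0$. \citet{fable} point out that coverage theorems for Bayesian factor models are lacking, and \citet{fama} ask for joint Bernstein--von Mises results. Their theorems concern the surrogate distribution. They do not say whether it is close to the posterior of any Bayesian factor model, or whether that posterior is calibrated.

For the posterior itself, the available high-dimensional theory is mainly about contraction rates \citep{pati,kimlee}. \citet{maliu} show that diffuse independent priors inflate the magnitude of the loadings once each factor loads on at least $n$ variables, a problem that the hierarchical scales of \citet{ghosh} help to avoid. Total variation Bernstein--von Mises theorems for unstructured covariance matrices need $p$ much smaller than $n$ \citep{sarkar}. Likelihood theory for large factor models is developed by \citet{baili} and \citet{cuixu}. We know of no result that describes the joint posterior of all the parameters of \eqref{eq:model} in total variation when $p$ exceeds $n$, or that establishes its frequentist coverage.

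We obtain both, starting from an exact formula. We split $F$ into a $k\times k$ scale matrix and a perturbation of a spectral estimate of its column space. The perturbation can be integrated out, and this writes the posterior as an explicit conjugate law times a weight. The logarithm of the weight is not small, but we show that it is almost constant. The scale matrix cannot be removed. It carries the variability that a plug-in analysis misses, and it is also the route by which a poorly chosen prior distorts the posterior.

Several ingredients are borrowed. The conjugate regressions come from \citet{fable} and \citet{fama}. Treating the scale separately is the idea of parameter expansion \citep{pxem}, used in variational factor analysis by \citet{luttinen} and \citet{gfa}. Our spectral step is a regularized form of the classical iteration for maximum likelihood factor analysis \citep{lawley,ppca}. \citet{fasano} prove that a partially factorized approximation becomes exact as $p$ grows in a different model, probit regression.

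The contributions are (i) a total variation approximation, with a rate, to the exact posterior in the full parameter dimension; (ii) a closed-form sampler that is asymptotically exact in total variation; (iii) a joint Bernstein--von Mises theorem for the exact posterior, which gives simultaneous coverage without any condition on $\sqrt n/p$; and (iv) the dimension, $p\asymp\sqrt n$, at which the choice of prior starts to matter.

\section{Methodology}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|$ for the spectral norm, and $s_l(\cdot)$ for the $l$-th largest singular value. The $j$-th columns of $Y$ and $E$ are $y_j$ and $e_j$, the $j$-th row of $\Lambda$ is $\lambda_j^\top$, and $m(j)$ is the view of variable $j$. The law of $W/n$, for $W\sim\mathrm{Wishart}_k(n,I)$, is $\cW$, and $dO$ is Haar probability measure on the orthogonal group $\mathcal O(k)$. We set
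\[
\kappa=(1/n+1/p)^{1/2},\qquad \epsilon_n=(\log p/n)^{1/2}+p^{-1/2}.
\]

\subsection{Prior specification}
Let $T=(T_1,\dots,T_M)$ be positive definite $k\times k$ matrices. Independently over $j$ given $T$, we take
\begin{equation}\label{eq:prior}
\lambda_j\mid\sigma_j^2,T\sim N_k(0,\sigma_j^2T_{m(j)}),\qquad \sigma_j^2\sim IG(\nu_0/2,\zeta_0/2),\qquad T\sim\varpi ,
\end{equation}
with $\nu_0,\zeta_0>0$, and we put $\nu=\nu_0+n$. A point mass at $T_m=\tau_m^2I$ gives the prior used in the regressions of \citet{fama}. A hyperprior $\varpi$ on diagonal matrices gives a conjugate form of view-wise automatic relevance determination. The views enter only through the prior, so they may also be pooled by taking $M=1$ in \eqref{eq:prior}. We write $\Pi$ for the exact posterior under \eqref{eq:model} and \eqref{eq:prior}.

\subsection{Spectral estimation of latent factors}\label{sec:spectral}
For $d\in(0,\infty)^p$, let $S(d)=\sum_jy_jy_j^\top/d_j$. Let $U\in\R^{n\times k}$ be an orthonormal basis of its leading $k$-dimensional eigenspace, and define
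\begin{equation}\label{eq:spectral}
D=U^\top S(d)U,\quad \bar U=U(I-nD^{-1})^{1/2},\quad z_j=\bar U^\top y_j,\quad r_j=\zeta_0+|y_j|^2-|z_j|^2,\quad d_j^+=r_j/\nu .
\end{equation}
Starting from $d=(1,\dots,1)$, we replace $d$ by $d^+$ until $\|d^+-d\|_\infty\le(np)^{-1/2}$. Unless an argument is displayed, the quantities in \eqref{eq:spectral} refer to the final $d$. With probability tending to one they are well defined, and the number of steps is bounded when $\log p\asymp\log n$ (Proposition~\ref{prop:spectral}). Our point estimate of $L$ is
\[
\hat L=Y^\top\bar U\bar U^\top Y/n .
\]

\subsection{Inference of loadings}\label{sec:loadings}
Complete $U$ to an orthogonal matrix $[U\;U_\perp]$. Almost every $F$ has a unique representation
\begin{equation}\label{eq:chart}
F=(\bar U+U_\perp X)B,\qquad B=(nV)^{1/2}O,
\end{equation}
with $X\in\R^{(n-k)\times k}$, $V$ positive definite and $O$ orthogonal. Let $\theta_j=B\lambda_j$, and let $\Theta$ have rows $\theta_j^\top$, so that $L=\Theta V^{-1}\Theta^\top/n$. Put
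\begin{gather}
K_m=BT_mB^\top/n,\qquad A_m=(I+nK_m)^{-1},\notag\\
h=\sum_m\frac{p_m}2\log\det(nA_m)-\frac\nu2\sum_j\log\Big(1+\frac{z_j^\top A_{m(j)}z_j}{r_j}\Big).\label{eq:h}
\end{gather}
We define a law $Q$ for $(B,\Lambda,\Sigma,T)$ in two stages. First draw $(V,O,T)$ from
\begin{equation}\label{eq:q}
q(dV,dO,dT)\propto e^{h}\,\cW(dV)\,dO\,\varpi(dT),
\end{equation}
whose dimension does not grow with $n$ or $p$. Then, independently over $j$ and with $A=A_{m(j)}$, draw
\begin{equation}\label{eq:nig}
\sigma_j^2\sim IG\Big(\frac\nu2,\frac{r_j+z_j^\top Az_j}2\Big),\qquad \theta_j\mid\sigma_j^2\sim N_k\{(I-A)z_j,\ \sigma_j^2(I-A)\},
\end{equation}
and set $\lambda_j=B^{-1}\theta_j$. To compare $Q$ with $\Pi$, let
\[
w_j=U_\perp^\top y_j,\qquad H=\sum_j\frac{w_j\theta_j^\top}{\sigma_j^2},\qquad G=nV+\sum_j\frac{\theta_j\theta_j^\top}{\sigma_j^2},\qquad \hat G=\Big(1-\frac kn\Big)D .
\]

\begin{proposition}[Exact representation]\label{prop:identity}
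For every hyperprior, the posterior of $(B,\Lambda,\Sigma,T)$ has density $e^{\cD}/\Ex_Qe^{\cD}$ with respect to $Q$, where
\[
\cD=\frac12\tr(HG^{-1}H^\top)+\frac{n-k}2\big\{\tr(\hat G^{-1}G)-\log\det(\hat G^{-1}G)-k\big\}\ \ge0 .
\]
Under $\Pi$, given these variables, $X$ is Gaussian with mean $HG^{-1}$.
\end{proposition}

\subsection{Overall algorithm and inference}\label{sec:algorithm}
For the regular hyperpriors defined below, the first stage of $Q$ can be simplified. The resulting procedure does not depend on $\varpi$.
\begin{enumerate}
\item[] \emph{Step 1.} Compute $z_j$ and $r_j$ as in Section~\ref{sec:spectral}.
\item[] \emph{Step 2.} For each view, let $\hat A_m$ be the limit, starting from $A=0$, of the $k\times k$ iteration
\[
A\mapsto\Big(\frac\nu{p_m}\sum_{j:m(j)=m}\frac{z_jz_j^\top}{r_j+z_j^\top Az_j}\Big)^{-1}.
\]
\item[] \emph{Step 3.} For each posterior draw, sample $(\theta_j,\sigma_j^2)$ from \eqref{eq:nig} with $A=\hat A_{m(j)}$, sample $W\sim\mathrm{Wishart}_k(n,I)$ independently, and return $\Sigma$ and $L=\Theta W^{-1}\Theta^\top$.
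\end{enumerate}
We call the law of the output $Q^\circ$. Draws are independent, and each costs $O(pk^2)$ operations in factored form.

\section{Theoretical support}

\subsection{Preliminaries}
Below, $c$ and $C$ denote positive constants whose values may change between occurrences.

\begin{assumption}[Model]\label{a:model}
The data follow \eqref{eq:model} with parameters $\Lambda_0$ and $\Sigma_0$ and factors $F_0$, and $L_0=\Lambda_0\Lambda_0^\top$. The quantities $k$, $M$, $\nu_0$, $\zeta_0$ and $\varpi$ are fixed, and $k$ is known.
\end{assumption}

\begin{assumption}[Dimensions]\label{a:dim}
We have $n,p\to\infty$, $\log p=o(n)$ and $\log n=o(p)$.
\end{assumption}

\begin{assumption}[Loadings and variances]\label{a:load}
For all $j$, $c\le\sigma_{0j}^2\le C$ and $|\lambda_{0j}|\le C$. Moreover, $\Lambda_0^\top\Lambda_0\succeq cpI$.
\end{assumption}

\begin{assumption}[Limits]\label{a:lim}
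For each $m$, $p_m/p\to\pi_m>0$ and $p_m^{-1}\sum_{j:m(j)=m}\lambda_{0j}\lambda_{0j}^\top/\sigma_{0j}^2\to\Gamma_m$.
\end{assumption}

Assumptions~\ref{a:model}--\ref{a:load} are in force throughout, while Assumption~\ref{a:lim} is used only where stated. We call $\varpi$ \emph{compact} if its support is a compact set of $M$-tuples of positive definite matrices. We call it \emph{regular} if it has a bounded, continuous and strictly positive density on such $M$-tuples, and Assumption~\ref{a:lim} holds with every $\Gamma_m$ nonsingular. Inverse Wishart laws have such densities. For the pooled prior, nonsingularity follows from Assumption~\ref{a:load}. A pooled inverse Wishart prior therefore covers data with view-specific factors and views of any size, as long as each factor is pervasive in the concatenated data.

\subsection{Accuracy of the posterior approximation}

\begin{theorem}[Total variation approximation]\label{thm:tv}
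If $\varpi$ is compact or regular, then, as laws of $(B,\Lambda,\Sigma,T)$,
\[
\|\Pi-Q\|_{\TV}=O_P\big(n^{-1/2}+p^{-1/2}\big).
\]
\end{theorem}

The parameter has more than $p(k+1)$ coordinates, and $p$ may be nearly exponential in $n$. Even so, the bound improves as $p$ grows, and it applies to all posterior probabilities at once. It extends to $F$ if $F$ is drawn from its Gaussian full conditional. The remaining error can be removed by an independence Metropolis--Hastings sampler with proposal $Q$ and weight $e^{\cD}$. That sampler has stationary acceptance rate $1-\|\Pi\otimes Q-Q\otimes\Pi\|_{\TV}=1-O_P(\kappa)$.

\begin{theorem}[Closed form]\label{thm:closed}
If $\varpi$ is regular, the total variation distance between the posterior of $(L,\Sigma)$ and $Q^\circ$ tends to zero in probability.
\end{theorem}

Thus all regular hyperpriors have asymptotically the same posterior for the covariance, and Section~\ref{sec:algorithm} samples from it. The plug-in methods in effect freeze $W$ at $nI$. Since $W$ is shared by all variables, its contribution does not average out in functionals that involve many of them.

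\subsection{Asymptotics for covariance estimates}
Let $\cZ$ be a symmetric $k\times k$ matrix with independent entries, $N(0,2)$ on the diagonal and $N(0,1)$ above it. Let $\Xi\in\R^{p\times k}$ be standard Gaussian and independent of $\cZ$. Define
\[
\mathbb G=\Lambda_0\cZ\Lambda_0^\top+\Lambda_0\Xi^\top\Sigma_0^{1/2}+\Sigma_0^{1/2}\Xi\Lambda_0^\top .
\]
For $a\in\R^p$, let $a_{(m)}$ be $a$ with the coordinates outside view $m$ set to zero, and let $\|a\|_*^2=\sum_ma_{(m)}^\top(L_0+\Sigma_0)a_{(m)}$. Consider $N\le p^C$ deterministic pairs $(a_l,a_l')$ such that
\begin{equation}\label{eq:nondeg}
\mathrm{var}(a_l^\top\mathbb Ga_l')\ge c\|a_l\|_*^2\|a_l'\|_*^2>0\qquad(l=1,\dots,N).
\end{equation}
For a $p\times p$ matrix $L$, write $[L]=(a_l^\top La_l')_{l\le N}$. All $p^2$ entries satisfy \eqref{eq:nondeg} if $\min_j|\lambda_{0j}|\ge c$, as \citet{fama} assume. Dense vectors, such as averages over a set of genes, are also allowed.

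\begin{theorem}[Joint Bernstein--von Mises theorem]\label{thm:bvm}
Suppose that $(\log p)^3=o(n)$, and that either $\varpi$ is regular, or $\varpi$ is compact and $p=o(\sqrt n)$. With suprema over rectangles $\mathcal R\subset\R^N$,
\begin{align*}
\sup_{\mathcal R}\big|\Pi\{\sqrt n\,[L-\hat L]\in\mathcal R\}-\pr([\mathbb G]\in\mathcal R)\big|&\to0\quad\text{in probability},\\
\sup_{\mathcal R}\big|\pr\{\sqrt n\,[\hat L-L_0]\in\mathcal R\}-\pr([\mathbb G]\in\mathcal R)\big|&\to0 .
\end{align*}
Let $\omega_l>0$ be deterministic weights, and let $\hat t$ be the posterior $(1-\alpha)$-quantile of $\max_l|[L-\hat L]_l|/\omega_l$. Then
\[
\pr\big\{|[L_0-\hat L]_l|\le\hat t\,\omega_l\ \text{for all }l\big\}\to1-\alpha .
\]
The same holds if $\omega_l$ is the standard deviation of $[\mathbb G]_l$ with $(z_j/\sqrt n,d_j)$ in place of $(\lambda_{0j},\sigma_{0j}^2)$. The equal-tailed credible interval for each $[L]_l$ also has coverage tending to $1-\alpha$.
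\end{theorem}

For a single entry, the variance of $\mathbb G$ is the sampling variance in Theorem~3 of \citet{fama}. The exact posterior attains it with no inflation factor, reproduces the dependence between entries, and does not need $\sqrt n/p\to0$.

\subsection{Influence of the hyperprior}
The condition $p=o(\sqrt n)$ for general hyperpriors cannot be improved in order. For invertible $b\in\R^{k\times k}$, let
\[
\Psi(b,T)=\sum_m\pi_m\big[\log\det(bT_mb^\top)+\tr\{(bT_mb^\top)^{-1}\Gamma_m\}\big].
\]
This is a population analogue of the part of the transformation criterion of \citet{gfa} that involves the loadings.

\begin{theorem}[Threshold]\label{thm:fail}
Let $\varpi$ be compact with support $\cT$, let Assumption~\ref{a:lim} hold, and let $\mathcal M$ be the set of minimizers of $\Psi$ over $\mathcal O(k)\times\cT$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\nabla_b\Psi\ne0$ at every point of $\mathcal M$, and $p/\sqrt n\to\infty$;
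\item[(b)] $\Psi(b,T)<\min_{\mathcal O(k)\times\cT}\Psi$ for some invertible $b$ and some $T\in\cT$, and $p/n\to\infty$.
\end{enumerate}
Then, for some $c>0$,
\[
\Pi\big\{\|L-L_0\|\le c\min(1,p/n)\|L_0\|\big\}\to0\quad\text{in probability},
\]
and the first conclusion of Theorem~\ref{thm:bvm} fails for a family of $k^2$ pairs satisfying \eqref{eq:nondeg}.
\end{theorem}

For fixed $T_m=\tau_m^2I$, we have $\nabla_b\Psi=2(I-\sum_m\pi_m\Gamma_m/\tau_m^2)O$ at $b=O$. Hence (a) applies unless $\sum_m\pi_m\Gamma_m/\tau_m^2=I$. The distortion that \citet{maliu} found in magnitudes at $p\gtrsim n$ therefore affects inference as soon as $p\gg\sqrt n$.

Part (b) shows an obstruction specific to several views. Let $M=2$, and let $\Gamma_1$ and $\Gamma_2$ be positive definite and not commute. There are an invertible $b$ and diagonal $T_m^*$ with $\Gamma_m=bT_m^*b^\top$. Now $\Psi\ge\sum_m\pi_m(\log\det\Gamma_m+k)$, with equality only if $bT_mb^\top=\Gamma_m$ for both views. For orthogonal $b$ and diagonal $T_m$, equality would make $\Gamma_1$ and $\Gamma_2$ commute. Thus, when $p/n\to\infty$, every compact hyperprior on diagonal matrices whose support contains $T^*$ gives an inconsistent posterior.

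\section{Conclusion}
The posterior of a large Gaussian factor model is, up to a vanishing total variation error, a product of conjugate regressions mixed over a few $k\times k$ matrices. With an inverse Wishart hyperprior on the covariance of the loadings, it can be sampled without Markov chains and is calibrated jointly.

The results have several limits. The number of factors is fixed and known. Each factor must be pervasive in the concatenated data, so, unlike \citet{fama}, we do not cover a factor that is active only in a view with $p_m=o(p)$. The loadings are conditionally Gaussian and scaled by the residual variances. For hyperpriors that are neither compact nor regular, such as untruncated gamma priors on diagonal scales, our theorems describe only the posterior conditional on $T$ lying in a compact set. We have not studied finite-sample accuracy numerically. Extensions to weak factors, sparse priors and discrete data remain open.

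\appendix
\section*{Supplementary material}
\section{Proofs of theoretical results}

\subsection{Preliminary results}
Let $U_0=F_0(F_0^\top F_0)^{-1/2}$ and $P_0=U_0U_0^\top$. For an orthogonal projection $P$, let $\rho_j(P)=\zeta_0+|(I-P)y_j|^2$. The singular values of an $n\times m$ standard Gaussian matrix, $n\ge m$, lie within $\sqrt m+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ \citep[Corollary~5.35]{versh}. This and chi-squared tail bounds give
\[
\|F_0^\top F_0/n-I\|\lesssim n^{-1/2},\quad \|E\|\lesssim\sqrt{n+p},\quad \max_j|U_0^\top e_j|^2\lesssim\log p,\quad \max_j\Big|\frac{|e_j|^2}n-\sigma_{0j}^2\Big|\lesssim\sqrt{\frac{\log p}n}
\]
with probability as close to one as desired, for suitable constants. We work on this event, intersected with two events obtained below from Markov's inequality, and take $n$ large. Then $|y_j|^2\lesssim n$, $\rho_j(P_0)\asymp n$, $s_k(Y)\asymp\|Y\|\asymp\sqrt{np}$ and $\|(I-P_0)Y\|\lesssim\sqrt{n+p}=\kappa\sqrt{np}$.

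Let $\mathcal F$ be generated by $F_0$, $P_0E$ and the norms $|(I-P_0)e_j|$. Given $\mathcal F$, the vectors $(I-P_0)y_j=(I-P_0)e_j$ are independent and symmetric. Hence, for $\mathcal F$-measurable vectors $v_j$,
\begin{equation}\label{eq:sym}
\Ex\Big\{\Big|\sum_j(I-P_0)y_jv_j^\top\Big|^2\,\Big|\,\mathcal F\Big\}=\sum_j|(I-P_0)e_j|^2|v_j|^2 .
\end{equation}

Changing the basis $U$ rotates $z_j$, $\theta_j$ and $B$ together and leaves the law of $(\Lambda,\Sigma,T)$ under $Q$ unchanged. We take $U$ to be the basis closest to $U_0$. Write $P(d)=UU^\top$ and $\bar P(d)=\bar U\bar U^\top$, and let $\mathcal B=[c,C]^p$ be a box containing $1$ and all $\sigma_{0j}^2$ with a fixed margin.

\begin{proposition}\label{prop:spectral}
The iteration of Section~\ref{sec:spectral} stays in $\mathcal B$ and stops after $O\{\log(np)/\log(1/\kappa)\}$ steps, and the eigenvalues of $D$ are of order $np$. For $d',d''\in\mathcal B$ and the final $d$,
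\begin{equation}\label{eq:lip}
\|\bar P(d')-\bar P(d'')\|\lesssim\kappa\|d'-d''\|_\infty,\qquad \|d-d'\|_\infty\lesssim\|d'^+-d'\|_\infty+(np)^{-1/2}.
\end{equation}
Moreover, $\|U-U_0\|+\|\bar U-U_0\|\lesssim p^{-1/2}$ and $\max_j\big(|z_j/\sqrt n-\lambda_{0j}|+|r_j/n-\sigma_{0j}^2|\big)\lesssim\epsilon_n$.
\end{proposition}

\begin{proof}
For $d'\in\mathcal B$, the $k$ leading eigenvalues of $S(d')$ are of order $np$. Lemma~\ref{lem:pert} with $P'=P_0$ gives $\|P(d')-P_0\|\lesssim\kappa$, so $\|\{I-P(d')\}Y\|\lesssim\sqrt{n+p}$. Also $\|\bar P(d')-P(d')\|\lesssim1/p$. Hence $d_j'^+=\rho_j(P_0)/\nu+O(\kappa)=\sigma_{0j}^2+o(1)$ uniformly, and the iteration maps $\mathcal B$ into itself.

Let $\eta=\|d'-d''\|_\infty$ and $P'=P(d')$. Since $(I-P')S(d')P'=0$,
\[
\|(I-P')S(d'')P'\|=\|(I-P')\{S(d'')-S(d')\}P'\|\lesssim\eta\sqrt{n+p}\sqrt{np}.
\]
Lemma~\ref{lem:pert} gives $\|P(d'')-P'\|\lesssim\kappa\eta$. Next, $\bar P=P-n(PSP)^\dagger$, where $\dagger$ denotes the pseudo-inverse. The matrix $PSP$ changes by $O(np\eta)$ between $d'$ and $d''$, so by \eqref{eq:wedin} the second term changes by $O(\eta/p)$. This proves the first bound in \eqref{eq:lip}. As $|y_j|^2\lesssim n$, the map $d'\mapsto d'^+$ is a contraction of $\mathcal B$ with constant $O(\kappa)$. The stopping time and the second bound in \eqref{eq:lip} follow.

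Now take $d_j'=\rho_j(P_0)/\nu$, which is $\mathcal F$-measurable. By \eqref{eq:sym} with $v_j=P_0y_j/d_j'$ and Markov's inequality, $\|(I-P_0)S(d')P_0\|\lesssim n\sqrt p$. Lemma~\ref{lem:pert} gives $\|\bar P(d')-P_0\|\lesssim p^{-1/2}$, and hence $\|d'^+-d'\|_\infty\lesssim p^{-1/2}$. By \eqref{eq:lip}, $\|\bar P(d)-P_0\|\lesssim p^{-1/2}$, which gives the bounds on $U$ and $\bar U$. The last claim follows from $U_0^\top y_j=(F_0^\top F_0)^{1/2}\lambda_{0j}+U_0^\top e_j$ and $r_j=\rho_j(P_0)+O(np^{-1/2})$.
\end{proof}

\begin{proposition}\label{prop:local}
If $\varpi$ is compact, there is a set $\cV=\{V:C^{-1}I\preceq V\preceq CI\}$ such that, for every fixed $\delta>0$,
\[
\Pi(V\notin\cV)+\Pi(\|HG^{-1}\|>\delta)\lesssim e^{-cn}.
\]
If $\varpi$ is regular, there is a compact set $\cT$ such that $\Pi(T\notin\cT)\lesssim e^{-c\min(n,p)}$.
\end{proposition}

\begin{proof}
Let $P_F$ be the projection on the columns of $F$, and write $F=U'B'$ with $U'$ an orthonormal basis determined by $P_F$. Under the prior, $B'=(nV')^{1/2}O'$ has law $\cW(dV')\,dO'$ and is independent of $P_F$. After integrating out $(\Lambda,\Sigma)$, the likelihood is proportional to
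\[
e^{h'}\prod_j\rho_j(P_F)^{-\nu/2},
\]
where $h'$ is \eqref{eq:h} with $B'$, $U'^\top y_j$ and $\rho_j(P_F)$ in place of $B$, $z_j$ and $r_j$. Note that $h'\le(kp/2)\log n$.

\emph{Step 1: the column space.} Let $P$ have rank $k$ and $\|P-P_0\|\ge\delta$. Let $P'$ project on the sum of the ranges of $P$ and $P_0$. Expanding $|(I-P)(F_0\lambda_{0j}+e_j)|^2$ gives
\[
\frac{\rho_j(P)}{\rho_j(P_0)}\ge1+u_j-v_j,\qquad u_j=\frac{|(I-P)F_0\lambda_{0j}|^2}{\rho_j(P_0)},\quad v_j=\frac{C|P'e_j|}{\sqrt n}.
\]
Here $u_j\lesssim1$, $\sum_ju_j\ge c\delta^2p$ and $\sum_jv_j^2\lesssim\|E\|^2/n\lesssim p\kappa^2$. If $v_j\le1/2$, then
\[
\log(1+u_j-v_j)\ge\log(1+u_j)+\log(1-v_j)\ge cu_j-2v_j .
\]
There are $O(p\kappa^2)$ other indices. For each of them the logarithm of the ratio is at least $-C\log n$, because $\rho_j(P)\ge\zeta_0$. Since $\kappa^2\log n\to0$, we obtain, uniformly in $P$,
\[
\sum_j\log\frac{\rho_j(P)}{\rho_j(P_0)}\ge c\delta^2p-Cp\kappa-Cp\kappa^2\log n\ge c\delta^2p/2 .
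\]

To bound the normalizing constant from below, restrict to $\|P_F-P_0\|\le1/p$, to $\|V'-I\|\le1/2$, and to $T$ in a compact set of positive prior mass. There $h'\ge-Cp$ and $\rho_j(P_F)/\rho_j(P_0)=1+O(1/p)$. The prior probability of the restriction is at least $e^{-Cn\log p}$. Indeed, $\|P_F-P_0\|\le1/p$ holds if $s_k(U_0^\top F)\ge\sqrt n$ and the remaining $(n-k)k$ coordinates of $F$ are at most $1/(p\sqrt k)$ in absolute value. By Assumption~\ref{a:dim},
\begin{equation}\label{eq:sub}
\Pi(\|P_F-P_0\|\ge\delta)\le\exp(Cp\log n+Cn\log p-c\delta^2np)\le e^{-c'np}.
\end{equation}

\emph{Step 2: the scale.} If $\|P_F-P_0\|$ is below a small constant, then $\rho_j(P_F)\asymp n$ and $s_k(U'^\top Y)\gtrsim\sqrt{np}$. In the regular case the latter holds for each $Y_m$. Given $P_F$, the posterior of $(V',O',T)$ has the form \eqref{eq:q}, so Lemma~\ref{lem:scale} applies. This proves the claim for regular $\varpi$. For compact $\varpi$, it shows that the eigenvalues of $F^\top F$ are of order $n$, except with probability $O(e^{-cn})$.

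The norm of $X$ is at most the tangent of the largest angle between the ranges of $F$ and $U$. By \eqref{eq:sub} and Proposition~\ref{prop:spectral}, $\Pi(\|X\|>\delta)\le e^{-cnp}$ for each fixed $\delta$. Since $F^\top F=B^\top(\bar U^\top\bar U+X^\top X)B$, the bound for $V$ follows. Finally, the conditional law of $X$ is symmetric about $HG^{-1}$ by Proposition~\ref{prop:identity}, so $\Pi(\|HG^{-1}\|>\delta)\le2\Pi(\|X\|>\delta)$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
The Jacobian of \eqref{eq:chart} in $(X,B)$ is a constant times $|\det B|^{n-k}$. Given $(B,T,\sigma_j^2)$, the prior of $\theta_j$ is $N_k(0,n\sigma_j^2K_{m(j)})$. Since $\bar U^\top\bar U=I-nD^{-1}$ and $nD^{-1}=(n-k)\hat G^{-1}$,
\begin{align*}
|F|^2+\sum_j\frac{|y_j-F\lambda_j|^2}{\sigma_j^2}={}&|B|^2+\sum_j\frac{|y_j|^2-|z_j|^2+|\theta_j-z_j|^2}{\sigma_j^2}\\
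&-(n-k)\tr(\hat G^{-1}G)+\tr(XGX^\top)-2\tr(X^\top H).
\end{align*}
Hence $X$ is conditionally Gaussian with mean $HG^{-1}$. Integrating the exponential of $-1/2$ times the second line over $X$ gives a constant times $e^{\cD}$.

The density proportional to $|\det B|^{n-k}e^{-|B|^2/2}$ is the law $\cW(dV)\,dO$. The remaining factors are conjugate in each $(\theta_j,\sigma_j^2)$. They give \eqref{eq:nig}, with integral proportional to $(\det A)^{1/2}(r_j+z_j^\top Az_j)^{-\nu/2}$, and hence \eqref{eq:q}. Finally, $\cD\ge0$ because $x-\log x-1\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
For regular $\varpi$, Proposition~\ref{prop:local} and Lemma~\ref{lem:scale} show that conditioning on $T\in\cT$ changes $\Pi$ and $Q$ by $O(\kappa)$. This conditioning amounts to truncating $\varpi$, so we may assume that $\varpi$ is compact.

Choose $\cV$ large enough for Proposition~\ref{prop:local} and Lemma~\ref{lem:scale}, and use the notation of Lemma~\ref{lem:mom}. Then choose $\delta$ small relative to the constant $c$ in the tail bound for $\tilde H$. Define
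\[
\cN=\{V\in\cV,\ \|HG^{-1}\|\le\delta\},\qquad \cG=\cN\cap\{\|G-\hat G\|\le s_k(\hat G)/2\}.
\]
Lemmas~\ref{lem:scale} and~\ref{lem:mom} imply that, under $Q(\cdot\mid V\in\cV)$ and in every fixed $L^r$ norm,
\begin{equation}\label{eq:moments}
\frac{|\tilde H|}{\sqrt{np}}\lesssim1,\qquad \frac{|\bar H|}{\sqrt{np}}\lesssim\kappa,\qquad \frac{|G-\hat G|}{np}\lesssim\frac\kappa{\sqrt n}.
\end{equation}
For the last bound we used $|V-I|/p\lesssim1/n+1/(p\sqrt n)$.

\emph{Step 1: both laws concentrate on $\cG$.} For $V\in\cV$ we have $|\bar G-\hat G|=o(np)$, so Lemma~\ref{lem:mom} gives
\begin{equation}\label{eq:Gdev}
Q\{V\in\cV,\ \|G-\hat G\|>s_k(\hat G)/2\}\lesssim e^{-cnp}.
\end{equation}
When $\|G-\hat G\|\le s_k(\hat G)/2$, we have $\|HG^{-1}\|\lesssim|H|/(np)$. Thus \eqref{eq:moments}, Markov's inequality and Lemma~\ref{lem:scale} give $Q(\cG^c)\lesssim\kappa$.

On $\cN$, we have $\tr(HG^{-1}H^\top)\le\sqrt k\,\delta|H|$ and $G\succeq nV\succeq cnI$. Therefore
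\[
\cD\le\sqrt k\,\delta|H|+C\tr(G)/p+Cn\log p .
\]
The tail bounds of Lemma~\ref{lem:mom}, with $\delta$ small, yield $\Ex_Q(e^{2\cD}1_{\cN})\le e^{C(n\log p+p)}=e^{o(np)}$. Since $\Ex_Qe^{\cD}\ge1$, the Cauchy--Schwarz inequality and \eqref{eq:Gdev} give
\[
\Pi(\cN\setminus\cG)\le\Ex_Q(e^{\cD}1_{\cN\setminus\cG})\lesssim e^{-cnp}.
\]
With Proposition~\ref{prop:local}, this shows that $\Pi(\cG^c)\lesssim\kappa$.

\emph{Step 2: the weight has a bounded second moment on $\cG$.} On $\cG$, the second term of $\cD$ is $O\{n|G-\hat G|^2/(np)^2\}$. By Lemma~\ref{lem:mom}(i),
\[
\cD\lesssim1+\min\Big(\frac{|\tilde H|^2}{np},\ \delta|\tilde H|\Big)+\frac{|\tilde G|^2}{np^2}+\frac{n|V-I|^2}{p^2},
\]
where the implied constant does not depend on $\delta$. We show that a fixed multiple of each term has a bounded exponential moment on $\cG$.

The first nonconstant term is bounded when $|\tilde H|\le C\sqrt{np}$. Beyond that point we use Lemma~\ref{lem:mom}(ii) and the inequality
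\[
C\min\{t^2/(np),\delta t\}\le(c/2)\min\{t^2/(n+p),t\},
\]
valid for small $\delta$ and large $n$. For the next term, $|\tilde G|\lesssim np$ on $\cG$. In that range $\tilde G$ has tail $Ce^{-ct^2/(np)}$, and $p\to\infty$. For the last term, we use Lemma~\ref{lem:scale}(i) and $n(p/n+n^{-1/2})^2/p^2\lesssim\kappa^2$. H\"older's inequality now gives $\Ex_Q(e^{2\cD}1_\cG)\lesssim1$.

\emph{Step 3: the weight is almost constant on $\cG$.} On $\cG$,
\[
\Big|\cD-\frac J2\Big|\lesssim\frac{|\bar H|(|\bar H|+|\tilde H|)}{np}+\frac{|H|^2|G-\hat G|}{(np)^2}+\frac{n|G-\hat G|^2}{(np)^2}.
\]
By \eqref{eq:moments} and Lemma~\ref{lem:mom}(iii), $\Ex_Q\{(\cD-J_0/2)^21_\cG\}\lesssim\kappa^2$. Using $|e^x-1|\le|x|(1+e^x)$, $J_0\ge0$ and Step~2,
\[
\Ex_Q\big(|e^{\cD-J_0/2}-1|\,1_\cG\big)\lesssim\kappa .
\]
As $J_0$ depends only on the data, Proposition~\ref{prop:identity} gives $\|\Pi(\cdot\mid\cG)-Q(\cdot\mid\cG)\|_{\TV}\lesssim\kappa$. Step~1 completes the proof.
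\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Theorem~\ref{thm:tv} we may work with $Q$. Given $(V,K)$, the law of $(\Theta,\Sigma)$ depends only on $K=(K_1,\dots,K_M)$. By Lemma~\ref{lem:scale}(ii), at a cost of $o(1)$ in total variation we may take $V\sim\cW$ independent of $(K,\Theta,\Sigma)$, with $K\in\mathcal K$. It remains to replace $A_m$ by $\hat A_m$.

Put $x_j=z_j/\sqrt n$ and $A_m'=nA_m=(K_m+I/n)^{-1}$. The contribution of view $m$ to $h$ is
\[
\frac{p_m}2\log\det A_m'-\frac\nu2\sum_{j:m(j)=m}\log(1+x_j^\top A_m'x_j/r_j).
\]
The second term has Hessian $O(p/n)$. Hence, on the convex image of $\mathcal K$, the Hessian of $h$ lies between $-CpI$ and $-cpI$.

In these coordinates, Step~2 of the algorithm is the stationarity equation of $h$. By Proposition~\ref{prop:spectral}, the iteration maps any bounded set of positive semidefinite matrices into an $o(1)$-neighbourhood of $\Gamma_m^{-1}$, with Lipschitz constant $O(1/n)$. Thus it converges, and $(n\hat A_m)_m$ is the maximizer of $h$, interior to the image of $\mathcal K$ once $\mathcal K$ is large. The density of $(A_m')_m$ is proportional to $e^h$ times a function bounded above and below. Comparison with Gaussian integrals gives $\Ex|A_m'-n\hat A_m|^2\lesssim1/p$.

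Since $|z_j|^2\lesssim n$ and $r_j\asymp n$, the gamma and Gaussian formulas bound the Kullback--Leibler divergence between the laws \eqref{eq:nig} at $A_m$ and $\hat A_m$ by $Cn|A_m-\hat A_m|^2$. Summed over $j$, this has expectation $O(1/n)$. Pinsker's inequality and convexity of total variation finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bvm}]
Normalize so that $\|a_l\|_*=\|a_l'\|_*=1$, and write $\lambda_a=\Lambda_0^\top a$. All bounds below are uniform over the $N$ pairs. By Theorem~\ref{thm:tv} we may replace $\Pi$ by $Q$.

In both cases of the theorem, Lemma~\ref{lem:scale} shows that $\|A_m\|\lesssim1/n$ with $Q$-probability tending to one, and that the law of $V$ is within $o(1)$ of $\cW$ in total variation. For compact $\varpi$ this uses $p|V-I|\to0$ under $\cW$, where $|V-I|$ has Gaussian tails at scale $n^{-1/2}$ on $\cV$. Under $\cW$, the density of $\sqrt n(V-I)$ converges pointwise to that of $\cZ$. By Scheff\'e's lemma, the two can be coupled to agree with probability tending to one.

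Under $Q$, write $\theta_j=(I-A)z_j+\sigma_j(I-A)^{1/2}\xi_j$. The matrix $\Xi$ with rows $\xi_j^\top$ is standard Gaussian and independent of $(V,O,T,\Sigma)$. Gamma tail bounds and Proposition~\ref{prop:spectral} give $\max_j|\sigma_j-\sigma_{0j}|=O_P(\epsilon_n)$. Put $z_a=\bar U^\top Ya$ and $g_a=\Xi^\top\Sigma_0^{1/2}a$. Gaussian and chi-squared union bounds give $|Ya_{(m)}|=O_P(\sqrt n)$ and $|g_a|+|U_0^\top Ea|=O_P(\sqrt{\log p})$. Therefore
\begin{equation}\label{eq:theta}
z_a/\sqrt n=\lambda_a+O_P(\epsilon_n),\qquad \Theta^\top a=z_a+g_a+O_P(\epsilon_n\sqrt{\log p}),
\end{equation}
where the shrinkage term $\sum_mA_mz_{a_{(m)}}$ is $O_P(n^{-1/2})$. Insert \eqref{eq:theta} and $V^{-1}=I-(V-I)+O_P(1/n)$ in $L=\Theta V^{-1}\Theta^\top/n$. Since $a^\top\hat La'=z_a^\top z_{a'}/n$, we get
\[
\sqrt n\,a^\top(L-\hat L)a'=-\lambda_a^\top\sqrt n(V-I)\lambda_{a'}+\lambda_a^\top g_{a'}+\lambda_{a'}^\top g_a+O_P(\epsilon_n\sqrt{\log p}).
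\]
Thus $\sqrt n[L-\hat L]$ can be coupled, given the data, with a copy of $[\mathbb G]$ to within $O_P(\epsilon_n\sqrt{\log p})$ in the maximum norm. Lemma~\ref{lem:exp} gives the same for $\sqrt n[\hat L-L_0]$.

Nazarov's inequality \citep[Theorem~1]{cck} states that a centred Gaussian vector $g\in\R^N$ with variances at least $s^2$ satisfies
\[
\pr(g\le x+t)-\pr(g\le x)\le(t/s)(\sqrt{2\log N}+2)\qquad(x\in\R^N,\ t>0).
\]
Apply it to $([\mathbb G],-[\mathbb G])$. As $\epsilon_n\log p\to0$, both limits follow.

The distribution function of $\max_l|[\mathbb G]_l|/\omega_l$ is continuous. It uniformly approximates both the posterior and the sampling distribution functions of the corresponding maxima. So, for every $\eta>0$, $\sqrt n\,\hat t$ lies between its $(1-\alpha\pm\eta)$-quantiles with probability tending to one, and the coverage follows. By \eqref{eq:theta} and \eqref{eq:nondeg}, plug-in standard deviations have relative error $O_P(\epsilon_n)$. They change the standardized maxima by $O_P(\epsilon_n\sqrt{\log p})$, which is again negligible. Equal-tailed intervals are the case $N=1$, using the symmetry of $\mathbb G$.
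\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
We work with $Q$ and put $b=V^{1/2}O$. The pair $(b,T)$ has density proportional to $e^{h_0+h}$ with respect to $db\,\varpi(dT)$, where
\[
h_0(b)=(n-k)\log|\det b|-n|b|^2/2 .
\]
By Proposition~\ref{prop:spectral}, $h/p\to-\Psi/2$ uniformly on compact sets, together with the first derivatives in $b$. Let $t=\eta\min(1,p/n)$ for a small fixed $\eta$. We first show that $q(|V-I|\le t)\to0$.

In case (b), for small $\eta$ there is an open set of pairs $(b,T)$ on which $\Psi$ is smaller, by a fixed amount, than anywhere on $\{|V-I|\le\eta\}$. Its prior mass is at least $e^{-Cn}$. Hence $q(|V-I|\le\eta)\le e^{Cn-cp}\to0$.

In case (a), cover $\mathcal M$ by finitely many open sets $\mathcal U_i$, with unit matrices $\Delta_i$, such that $\langle\nabla_b\Psi(b+s\Delta_i,T),\Delta_i\rangle\le-c$ for $(b,T)\in\mathcal U_i$ and all small $s\ge0$. Given any $V$ with $|V-I|\le\eta$, the pair $(O,T)$ has density proportional to $e^h$ with respect to $dO\,\varpi(dT)$. Every neighbourhood of $\mathcal M$ has positive mass under this measure. So, for small $\eta$, $(b,T)$ lies in $\bigcup_i\mathcal U_i$ with conditional probability $1-O(e^{-cp})$.

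Near $\mathcal O(k)$ we have $|\nabla h_0|\lesssim n|V-I|+1$. On $\mathcal U_i\cap\{|V-I|\le t\}$, the translation $b\mapsto b+t\Delta_i$ therefore increases $h_0+h$ by at least
\[
t\{cp-C(nt+1)\}\ge cpt/2 ,
\]
provided $\eta$ is small. The translation preserves $db\,\varpi(dT)$, so this set has $q$-probability at most $e^{-cpt/2}$. This tends to zero because $pt=\eta\min(p,p^2/n)\to\infty$.

Now let $\mathbf a=\Sigma_0^{-1}\Lambda_0(\Lambda_0^\top\Sigma_0^{-1}\Lambda_0)^{-1}$. Then $\Lambda_0^\top\mathbf a=I$ and $\|\mathbf a\|^2\lesssim1/p$, and the $k^2$ pairs of its columns satisfy \eqref{eq:nondeg}. Lemma~\ref{lem:exp} gives $\mathbf a^\top\hat L\mathbf a=I+O_P(n^{-1/2})$. By \eqref{eq:nig} and Lemma~\ref{lem:scale}(i), $\Theta^\top\mathbf a=\bar U^\top Y\mathbf a+O_P(1)$. Hence $\Theta^\top\mathbf a/\sqrt n$ is within $O_P(n^{-1/2})$ of an orthogonal matrix, and
\[
\frac{\|L-L_0\|}{\|L_0\|}\gtrsim\|\mathbf a^\top(L-L_0)\mathbf a\|=\|V^{-1}-I\|+O_P(n^{-1/2}).
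\]
With probability tending to one, the right side exceeds $ct$, and $\sqrt n\,t\to\infty$. This proves the first claim. It also shows that $\sqrt n\,\mathbf a^\top(L-\hat L)\mathbf a$ diverges, which proves the second.
\end{proof}

\subsection{Additional lemmas}

We use the following bound of \citet{wedin}. For matrices $S$ and $S'$ of equal rank,
\begin{equation}\label{eq:wedin}
\|S^\dagger-S'^\dagger\|\le2\|S^\dagger\|\,\|S'^\dagger\|\,\|S-S'\| .
\end{equation}
The first lemma is a form of the theorem of \citet{dk}.

\begin{lemma}\label{lem:pert}
Let $S\succeq0$ have $k$-th eigenvalue at least $g>0$ and leading rank-$k$ eigenprojection $P$. If $P'$ is a rank-$k$ orthogonal projection with $\|(I-P')S(I-P')\|\le g/2$, then $\|P-P'\|\le2\|(I-P')SP'\|/g$.
\end{lemma}

\begin{proof}
Let $SU=UD$ with $UU^\top=P$. Then $(I-P')UD=(I-P')S(I-P')U+(I-P')SP'U$. Take norms, and use $\|P-P'\|=\|(I-P')U\|$.
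\end{proof}

\begin{lemma}\label{lem:scale}
Define $q$ by \eqref{eq:q} for any $z_j$ and $r_j$ with $r_j\asymp n$, $|z_j|^2\lesssim n$ and $\sum_jz_jz_j^\top\succeq cnpI$.
\begin{enumerate}
\item[(i)] Let $\varpi$ be compact and let $\cV=\{C^{-1}I\preceq V\preceq CI\}$ with $C$ large. Then $q(V\notin\cV)\lesssim e^{-cn}$. On $\cV$, the density of $V$ with respect to $\cW$ is proportional to a function $f$ with $|\log f(V)|\lesssim p|V-I|$. Moreover, $q(|V-I|>t\mid V\in\cV)\lesssim e^{-cnt^2}$ for $t\ge C'(p/n+n^{-1/2})$.
\item[(ii)] Let $\varpi$ be regular, and let $\sum_{j:m(j)=m}z_jz_j^\top\succeq cnpI$ for each $m$. Let $\mathcal K=\{K:C^{-1}I\preceq K_m\preceq CI\text{ for all }m\}$ with $C$ large. Then $q(K\notin\mathcal K)\lesssim e^{-p}$. On $\mathcal K$, the density of $K$ is proportional to $e^hg_n$ with $g_n\asymp1$, and the law of $V$ given $K$ is uniformly within $o(1)$ of $\cW$ in total variation. Also, $q(T\notin\cT)\lesssim e^{-c\min(n,p)}$ for some compact $\cT$.
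\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tilde V=V+I/n$. Then $c\tilde V^{-1}\preceq nA_m\preceq C\tilde V^{-1}$. Since $z_j^\top Az_j/r_j\lesssim1$ and $\log(1+x)\ge cx$ on bounded subsets of $[0,\infty)$,
\begin{equation}\label{eq:hup}
h\le p\big(C-\tfrac12\log\det\tilde V-c\tr\tilde V^{-1}\big).
\end{equation}
The bracket tends to $-\infty$ as any eigenvalue of $\tilde V$ tends to $0$ or $\infty$. On the other hand, $h\ge-Cp$ when $\|V-I\|\le1/2$. For large $\cV$, therefore, $q(V\notin\cV)\lesssim\cW(\cV^c)\lesssim e^{-cn}$.

On the convex set $\cV$, the function $h$ is $Cp$-Lipschitz in $V$, uniformly in $(O,T)$. This gives the bound on $f$, normalized by $f(I)=1$. Consequently $\int_\cV f\,d\cW\gtrsim e^{-Cp/\sqrt n}$. The tail bound follows by integrating $e^{Cp|V-I|}$ against the tail $\cW(V\in\cV,|V-I|>t)\lesssim e^{-cnt^2}$.

(ii) The argument for \eqref{eq:hup} now applies to each view, with $K_m+I/n$ in place of $\tilde V$. Also $h\ge-Cp$ on a fixed compact set of values of $K$ whose prior probability is bounded below. This gives $q(K\notin\mathcal K)\lesssim e^{-p}$.

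Let $\varpi'$ be the density of $\varpi$. Changing variables from $T$ to $K$, the pair $(V,K)$ has law proportional to $e^{h(K)}f(V,K)\,\cW(dV)\,dK$, where
\[
f(V,K)=(\det V)^{-M(k+1)/2}\int\varpi'\big\{(O^\top V^{-1/2}K_mV^{-1/2}O)_m\big\}\,dO .
\]
The function $f$ is continuous and positive. It is at most $C(\det V)^{-M(k+1)/2}$, which is bounded in $L^2(\cW)$ because $\det(nV)$ is a product of independent chi-squared variables. Hence $f(V,K)-f(I,K)\to0$ in $L^1(\cW)$, uniformly on $\mathcal K$. The claims on $g_n=\int f\,d\cW$ and on the conditional law of $V$ follow. The Cauchy--Schwarz inequality gives $q(\|V-I\|>1/2\mid K)\lesssim e^{-cn}$ on $\mathcal K$, and $T_m=O^\top V^{-1/2}K_mV^{-1/2}O$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $\varpi$ be compact. Under $Q$, condition on $(V,O,T)$ with $V\in\cV$. Let $\bar H$ and $\bar G$ be the conditional means of $H$ and $G$, and let $\tilde H=H-\bar H$, $\tilde G=G-\bar G$ and $J=\tr(\tilde H\hat G^{-1}\tilde H^\top)$. The following hold uniformly in $(V,O,T)$.
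\begin{enumerate}
\item[(i)] $|\bar H|\lesssim\sqrt{n+p}$ and $|\bar G-\hat G|\lesssim n|V-I|+p+\sqrt{np}$.
\item[(ii)] $Q(|\tilde H|>t)\lesssim e^{-c\min\{t^2/(n+p),\,t\}}$ for $t\ge C\sqrt{np}$, and $Q(|\tilde G|>t)\lesssim e^{-c\min\{t^2/(np),\,t\}}$ for $t>0$.
\item[(iii)] $\Ex(J-J_0)^2\lesssim\kappa^2$ for some $J_0\ge0$ that depends only on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\|A_m\|\lesssim1/n$. Write $A=A_{m(j)}$, $\mu_j=(I-A)z_j$ and $\gamma_j=\sigma_j^{-2}$. The variable $\gamma_j$ is gamma with shape $\nu/2$ and mean $\bar\gamma_j=\nu/(r_j+z_j^\top Az_j)\asymp1$. With independent $\xi_j'\sim N_k(0,I-A)$,
\begin{equation}\label{eq:terms}
\frac{\theta_j}{\sigma_j^2}=\gamma_j\mu_j+\gamma_j^{1/2}\xi_j',\qquad
\frac{\theta_j\theta_j^\top}{\sigma_j^2}=\gamma_j\mu_j\mu_j^\top+\gamma_j^{1/2}(\mu_j\xi_j'^\top+\xi_j'\mu_j^\top)+\xi_j'\xi_j'^\top .
\end{equation}
We also have $|w_j|^2\lesssim n$ and $\|\sum_jw_jw_j^\top\|\lesssim n+p$.

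(i) The stopping rule gives $\bar\gamma_j=1/d_j+O\{1/n+(np)^{-1/2}\}$, and $\sum_jz_jz_j^\top/d_j=D-nI$. Hence
\[
\bar G=nV+\sum_j(\bar\gamma_j\mu_j\mu_j^\top+I-A)=D+n(V-I)+O(p+\sqrt{np}),
\]
while $\hat G=D+O(p)$. This is the second bound.

Next, $\sum_jw_jz_j^\top/d_j=U_\perp^\top S(d)\bar U=0$, so the stopping rule gives $|\sum_jw_jz_j^\top/d_j^+|\lesssim\sqrt{n+p}$. With $x_j=z_j/\sqrt n$ and $P=UU^\top$, direct calculation gives
\begin{gather*}
U_\perp\Big(\bar H-\sum_j\frac{w_jz_j^\top}{d_j^+}\Big)=\frac\nu{n^{3/2}}\sum_j(I-P)y_j\,\varphi(nA_{m(j)},x_j,r_j/n)^\top,\\
\varphi(A',x,\rho)=-\frac{\rho A'x+(x^\top A'x)x}{\rho(\rho+x^\top A'x/n)} .
\end{gather*}
For bounded $A'$ and $x$ and for $\rho\asymp1$, the function $\varphi$ and each of its derivatives are bounded uniformly in $n$.

Replace $P$, $x_j$ and $r_j/n$ by $P_0$, $x_j^0=U_0^\top y_j/\sqrt n$ and $\rho_j^0=\rho_j(P_0)/n$. Each changes by $O(p^{-1/2})$, by Proposition~\ref{prop:spectral}. The right side then changes by at most
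\[
Cn^{-1/2}\big\{\|(P-P_0)Y\|\sqrt p+\|(I-P_0)Y\|\big\}\lesssim\sqrt{n+p}.
\]
For each view, let $g(A')=\sum_{j:m(j)=m}(I-P_0)y_j\varphi(A',x_j^0,\rho_j^0)^\top$, on a fixed ball of symmetric matrices that contains all possible values of $nA_m$. By \eqref{eq:sym}, $g$ and each of its derivatives have conditional mean square $O(np)$. The Sobolev inequality on this ball, applied to each entry of $g$ and summed, gives $\Ex(\sup|g|^2\mid\mathcal F)\lesssim np$. Markov's inequality gives $n^{-1/2}\sup|g|\lesssim\sqrt p$, and the first bound follows.

(ii) We have $\log\Ex e^{s(\gamma_j-\bar\gamma_j)}\lesssim s^2/n$ for $|s|\le cn$. Let $u_j=\theta_j/\sigma_j^2-\bar\gamma_j\mu_j$. Integrating first over $\xi_j'$ in \eqref{eq:terms} gives $\log\Ex e^{x^\top u_j}\lesssim|x|^2$ for $|x|\le c\sqrt n$. Thus, for matrices with $|\Delta|\le c$,
\[
\log\Ex e^{\langle\Delta,\tilde H\rangle}\lesssim\sum_j|\Delta^\top w_j|^2\lesssim(n+p)|\Delta|^2 .
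\]
The matrix $\tilde H$ lies in a fixed space of dimension at most $k\min(n,p)$. A Chernoff bound and a $1/2$-net of its unit sphere give the stated tail times $5^{k\min(n,p)}$. This factor is absorbed into the exponent when $t\ge C\sqrt{np}$. Similarly, H\"older's inequality applied to the three terms in the second identity of \eqref{eq:terms} gives $\log\Ex e^{\langle\Delta,\tilde G\rangle}\lesssim np|\Delta|^2$ for $|\Delta|\le c$. This proves the bound for $\tilde G$, whose dimension is fixed.

(iii) We have $J=\sum_{j,l}(w_j^\top w_l)\,u_j^\top\hat G^{-1}u_l$, where the $u_j$ are independent and centred with bounded fourth moments. Hence
\[
\mathrm{var}(J)\lesssim(np)^{-2}\sum_{j,l}(w_j^\top w_l)^2\le(np)^{-2}\Big\|\sum_jw_jw_j^\top\Big\|\sum_j|w_j|^2\lesssim\kappa^2 .
\]
Also $\Ex J=\sum_j|w_j|^2\tr\{\hat G^{-1}\mathrm{cov}(u_j)\}$, with $\mathrm{cov}(u_j)=\bar\gamma_j(I-A)+2\bar\gamma_j^2\mu_j\mu_j^\top/\nu$. This covariance is within $O(1/n)$ of its value at $A=0$. Taking $J_0$ to be the expression for $\Ex J$ at $A=0$ gives $|\Ex J-J_0|\lesssim1/n$.
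\end{proof}

\begin{lemma}\label{lem:exp}
On an extension of the probability space, there are independent $V_0\sim\cW$ and standard Gaussian $\Xi\in\R^{p\times k}$ with the following property. Put $\lambda_a=\Lambda_0^\top a$, $g_a=\Xi^\top\Sigma_0^{1/2}a$ and $\ell=1+\log N$. Uniformly over any $N\le p^C$ deterministic pairs with $\|a\|_*,\|a'\|_*\lesssim1$,
\[
\sqrt n\,a^\top(\hat L-L_0)a'=\lambda_a^\top\sqrt n(V_0-I)\lambda_{a'}+\lambda_a^\top g_{a'}+\lambda_{a'}^\top g_a+O_P\big(\ell/\sqrt n+\kappa\sqrt{\log p}\big).
\]
\end{lemma}

\begin{proof}
We first use the true variances $d^0=(\sigma_{0j}^2)_j$ as weights. Let $\tilde\Gamma=\Lambda_0^\top\Sigma_0^{-1}\Lambda_0$ and $\Upsilon=(I+\tilde\Gamma)^{-1}$, so that $\|\Upsilon\|\lesssim1/p$. Complete $R_1=\Sigma_0^{-1/2}\Lambda_0\tilde\Gamma^{-1/2}$ to an orthogonal matrix $[R_1\;R_2]$. Then
\[
Z=Y\Sigma_0^{-1/2}R_1\Upsilon^{1/2},\qquad Z_2=Y\Sigma_0^{-1/2}R_2
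\]
are independent standard Gaussian matrices, and $S(d^0)=Z\Upsilon^{-1}Z^\top+Z_2Z_2^\top$.

Let $V_0=Z^\top Z/n$, and let $P_Z$ project on the columns of $Z$. Given $Z$, the matrices $P_ZZ_2$ and $(I-P_Z)Z_2$ are independent, so $|(I-P_Z)Z_2Z_2^\top P_Z|=O_P(\sqrt{np})$. Lemma~\ref{lem:pert} gives $\|P(d^0)-P_Z\|=O_P\{(np)^{-1/2}\}$. Consequently,
\[
P(d^0)S(d^0)P(d^0)=Z\Upsilon^{-1}Z^\top+O_P(\sqrt{np}+p).
\]
By \eqref{eq:wedin} and $V_0-I=O_P(n^{-1/2})$, we obtain, in spectral norm,
\begin{equation}\label{eq:Pbar}
\bar P(d^0)=n^{-1}Z\{I-(V_0-I)-\Upsilon\}Z^\top+O_P(\kappa/\sqrt n).
\end{equation}

Put $\beta_a=\Upsilon^{-1/2}R_1^\top\Sigma_0^{1/2}a$. Then $|\beta_a|\lesssim1$, $\lambda_a=(I-\Upsilon)^{1/2}\beta_a$ and $Ya=Z\beta_a+Z_2R_2^\top\Sigma_0^{1/2}a$. The matrix $\Xi_2=Z_2^\top Z(Z^\top Z)^{-1/2}$ is standard Gaussian and independent of $Z$. Set $\Xi=R_1\Xi_1+R_2\Xi_2$, where $\Xi_1$ is an auxiliary standard Gaussian $k\times k$ matrix. Since $|R_1^\top\Sigma_0^{1/2}a|\lesssim p^{-1/2}$ and $|g_a|=O_P(\sqrt\ell)$,
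\[
Z^\top Ya/n=V_0\beta_a+n^{-1/2}\big\{g_a+O_P(\sqrt{\ell/n}+p^{-1/2})\big\}.
\]
Insert this in $n^{-1}(Ya)^\top\bar P(d^0)Ya'$, using \eqref{eq:Pbar} and $|Ya|=O_P(\sqrt n)$. The leading term is $\beta_a^\top(I-\Upsilon)\beta_{a'}=a^\top L_0a'$. The terms of order $n^{-1/2}$ are
\[
\beta_a^\top(V_0-I)\beta_{a'}+n^{-1/2}(\beta_a^\top g_{a'}+\beta_{a'}^\top g_a).
\]
As $\beta_a=\lambda_a+O(1/p)$, the stated expansion holds for $\hat L^0=Y^\top\bar P(d^0)Y/n$.

Applied to the diagonal entries, it gives $\hat L^0_{jj}=L_{0,jj}+O_P(\sqrt{\log p/n})$ uniformly in $j$. Also $|y_j|^2/n=L_{0,jj}+\sigma_{0j}^2+O_P(\sqrt{\log p/n})$. Hence $\|(d^0)^+-d^0\|_\infty=O_P(\sqrt{\log p/n})$. The two bounds in \eqref{eq:lip} then give $\|\bar P(d)-\bar P(d^0)\|=O_P(\kappa\sqrt{\log p/n})$. Thus $\sqrt n\,a^\top(\hat L-\hat L^0)a'=O_P(\kappa\sqrt{\log p})$, as required.
\end{proof}

\end{document}
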